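\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.095in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\i}{{\mathbf i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The $\beta$--Jacobi corners process and the Gaussian Free Field:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Borodin and Gorin that the height function of the
$\beta$--Jacobi corners process has Gaussian Free Field fluctuations for every $\beta>0$. The ratio
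of the characteristic polynomials of two consecutive levels is linear in a Dirichlet random vector.
As a result, the centered logarithm of the characteristic polynomial, evaluated at an explicit
moving point, is a martingale up to a small error. The martingale central limit theorem then
applies.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

Borodin and Gorin \cite{BG} coupled the $\beta$--Jacobi ensembles of all ranks into one interlacing
array and proved that its global fluctuations form a two--dimensional Gaussian Free Field (GFF).
The purpose of this article is to derive their theorem directly from the density of the array. We
need no symmetric functions, difference operators, contour integrals or loop equations. Apart from
textbook facts, the only inputs are Burkholder's inequality and the martingale central limit
theorem.

\subsection{The model}

Fix $\theta=\beta/2>0$, a real $\alpha>0$ and an integer $M\ge1$. Level $n$ of the array is a
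configuration $x^n=(x^n_1<\dots<x^n_{\min(n,M)})$ in $(0,1)$, and neighboring levels interlace:
$x^{n+1}_1<x^n_1<x^{n+1}_2<x^n_2<\dots$. Write $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

\begin{definition}\label{def_model}
The \emph{$\beta$--Jacobi corners process} is the random interlacing array whose first $N$ levels
have, for every $N$, density proportional to\footnote{This is the measure
$\mathbb P^{\alpha,M,\theta}$ of \cite[Definition 2.6]{BG}. In the arXiv text of
\cite[Definition 1.1]{BG} the term $(M-N)_+=\max(M-N,0)$ is misprinted as $(N-M)_+$.}
\begin{multline}\label{eq_density}
 \Delta(x^N)\prod_i (x^N_i)^{\theta(\alpha+N-1)-1}
 \prod_i\bigl(1-x_i^{\min(N,M)}\bigr)^{\theta-1+\theta(M-N)_+}\\
 \times\prod_{n=1}^{N-1}\Bigl(\Delta(x^n)^{2-2\theta}\prod_i (x^n_i)^{-2\theta}
 \prod_{i,j}|x^n_i-x^{n+1}_j|^{\theta-1}\Bigr).
\end{multline}
Its \emph{height function} $\mathcal H(x,N)$, for $x\in[0,1]$ and real $N>0$, is the number of
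particles of level $\lfloor N\rfloor$ to the left of $x$.
\end{definition}

The existence of the process is part of Proposition \ref{prop_recursion} below.

\subsection{The main result}

We keep $\theta$ fixed and let $M$ and $\alpha$ depend on a parameter $L\to\infty$ so that
\begin{equation}\label{eq_regime}
 M/L\to\hat M>0,\qquad \alpha/L\to\hat\alpha\ge0 .
\end{equation}
Let $\mathcal F$ be the GFF on the upper half--plane $\mathbb H$ with Dirichlet boundary
conditions, see Section \ref{sec_GFF}. The following coordinates are those of
\cite[Definition 4.11]{BG}.

\begin{definition}\label{def_Omega}
Let $D$ be the set of pairs $(x,\hat N)$ with $\hat N>0$ and $|x-C_1|<2\sqrt{C_2}$, where
$$
 C_1=\frac{\hat N\hat M+(\hat N+\hat\alpha)(\hat M+\hat\alpha)}{(\hat N+\hat\alpha+\hat M)^2},\qquad
 C_2=\frac{\hat M(\hat M+\hat\alpha)\hat N(\hat N+\hat\alpha)}{(\hat N+\hat\alpha+\hat M)^4}.
$$
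For $(x,\hat N)\in D$, let $\Omega(x,\hat N)$ be the solution $u\in\mathbb H$ of
$x=\frac{u}{u+\hat N}\cdot\frac{u-\hat\alpha}{u-\hat\alpha-\hat M}$ on the circle with
$$
 \text{center }\ \frac{\hat N(\hat\alpha+\hat M)}{\hat N-\hat M}\qquad\text{and radius }\
 \frac{\sqrt{\hat M(\hat M+\hat\alpha)\hat N(\hat N+\hat\alpha)}}{|\hat N-\hat M|}.
$$
For $\hat N=\hat M$ the circle is understood as the line $\Re u=\hat\alpha/2$. We extend
$\mathcal F\circ\Omega$ by zero outside $D$.
\end{definition}

\begin{theorem}\label{thm_main}
Assume \eqref{eq_regime}. For any $R_1,\dots,R_k\in\mathbb C[x]$ and $\hat N_1,\dots,\hat N_k>0$,
the random variables
$$
 \sqrt{\theta\pi}\int_0^1 R_i(x)\bigl(\mathcal H(x,L\hat N_i)-\E\mathcal H(x,L\hat N_i)\bigr)dx,
 \qquad i=1,\dots,k,
$$
converge jointly, in distribution and in moments, to
$$
 \int_0^1 R_i(x)\,\mathcal F(\Omega(x,\hat N_i))\,dx,\qquad i=1,\dots,k.
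$$
\end{theorem}

This contains the main theorem of \cite{BG} (Theorem 1.4 there, repeated as Theorem 4.13), which is
stated for $\hat\alpha>0$. For a single level, central limit theorems at general $\beta$ go back to
Johansson \cite{J} and, for the Jacobi weight, to Dumitriu--Paquette \cite{DP}. See Trinh \cite{T}
for a martingale argument based on tridiagonal matrices, and Xu \cite{X} for a recent general
criterion.

The earlier proofs of the multilevel theorem known to us start from Macdonald processes. In
\cite{BG} the moments are produced by difference operators and expanded into nested contour
integrals indexed by labeled graphs; the leading term emerges after extensive cancellations.
Gorin--Zhang \cite{GZ} gave a second derivation, with operators coming from the shuffle algebra and
identities that lower the dimension of the integrals. Ahn \cite{A} applied these operators to
$\beta$--Jacobi product processes. Loop equations for corners processes were developed by
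Dimitrov--Knizel \cite{DK} and Gorin--Huang \cite{GH}.

\subsection{The method}

We treat the level as time. After each level is completed to $M$ particles by adding ones, the
density \eqref{eq_density} becomes the recursion
$$
 \prod_{i=1}^M\frac{1-yx^{n+1}_i}{1-yx^n_i}=w^n_0+\sum_{i=1}^M\frac{w^n_i}{1-yx^n_i}
$$
with independent Dirichlet vectors $w^n$ (Section \ref{sec_setup}). We take the logarithm and
expand it to second order. The fluctuating part of the drift is a transport term, which disappears
if $y$ moves with $n$ at a suitable constant speed. What remains is a martingale whose quadratic
variation is the integral of an explicit derivative (Section \ref{sec_mart}). A Fourier sine series
shows that the GFF has the same covariance (Section \ref{sec_CLT}).

Several ingredients have a history. The link between interlacing densities and Dirichlet weights is
due to Dixon \cite{D} and Anderson \cite{An}, and Forrester--Rains \cite{FR} used it to build random
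recurrences for Jacobi ensembles. Najnudel--Vir\'ag \cite{NV} and Bao--Xu \cite{BX} use the Gaussian
analogue for local questions. The scheme of following a drift--plus--martingale decomposition along
the characteristics of a Burgers equation is known from Dyson Brownian motion, see Israelsson
\cite{I} and Bender \cite{Be}. Huang \cite{H} and Gorin--Huang \cite{GH} used it to obtain the GFF
for lozenge tilings. The last paper, whose dynamical loop equations also cover $\beta$--corners
processes, is the closest to ours in strategy. The series inversion in Section \ref{sec_step1} is
the one behind Voiculescu's $S$--transform \cite{V}, and the change of variables in Lemma
\ref{lem_geometry}(i) appears in \cite[Section 4.6]{BG}.

Our contribution is the observation that for this model the whole scheme can be carried out on the
recursion above, in formal power series. Every estimate then concerns polynomials in finitely many
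variables. We never have to locate the extreme particles or to treat $N\le M$ and $N>M$ separately
in the asymptotics.

\section{Setup}\label{sec_setup}

Here we derive the recursion and fix the notation for error terms.

\subsection{Dirichlet weights}

Throughout this subsection $w=(w_0,\dots,w_d)$ is a Dirichlet vector with parameters
$\kappa_0,\dots,\kappa_d>0$. This means that its density on the simplex $\{w_i>0,\ \sum w_i=1\}$ is
proportional to $\prod w_i^{\kappa_i-1}$. Equivalently, $w_i=\gamma_i/\gamma$, where the $\gamma_i$
are independent Gamma variables of shapes $\kappa_i$ and $\gamma=\sum\gamma_i$; moreover, $w$ is
independent of $\gamma$. In particular, merging coordinates adds their parameters.

\begin{lemma}[Dixon \cite{D}, Anderson \cite{An}]\label{lem_DA}
Let $c_0<\dots<c_d$. The zeros of $\sum_i w_i/(x-c_i)$ satisfy $c_0<z_1<c_1<\dots<z_d<c_d$. Up to a
constant depending only on the $\kappa_i$, their density is
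$$
 \Delta(z)\prod_{i,j}|z_j-c_i|^{\kappa_i-1}\prod_{i<l}(c_l-c_i)^{1-\kappa_i-\kappa_l}.
$$
\end{lemma}
\begin{proof}
The function decreases from $+\infty$ to $-\infty$ between consecutive poles. Since $\sum w_i=1$,
\begin{equation}\label{eq_fractions}
 \sum_{i=0}^d\frac{w_i}{x-c_i}=\frac{\prod_j(x-z_j)}{\prod_i(x-c_i)},\qquad
 w_i=\frac{\prod_j(c_i-z_j)}{\prod_{l\ne i}(c_i-c_l)}.
\end{equation}
Conversely, for any interlacing $z$ these residues are positive and sum to $1$, so $z\mapsto w$ is
a bijection. We have $\partial w_i/\partial z_j=w_i/(z_j-c_i)$ for $1\le i,j\le d$. By Cauchy's
determinant formula the Jacobian has absolute value $\Delta(z)/\Delta(c)$. It remains to multiply
it by $\prod w_i^{\kappa_i-1}$.
\end{proof}

Put $\kappa=\sum\kappa_i$ and $\langle f\rangle=\kappa^{-1}\sum\kappa_if_i$ for
$f\in\mathbb R^{d+1}$. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable.

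\begin{lemma}\label{lem_moments}
The variables $A_f=\sum w_if_i-\langle f\rangle$ are centered, and
$\E[A_fA_g]=\frac{\langle fg\rangle-\langle f\rangle\langle g\rangle}{\kappa+1}$.
If $\kappa\ge1$ and all $|f_i|\le1$, then $\|A_f\|_r\le C_r\kappa^{-1/2}$, where $C_r$ depends only
on $r<\infty$.
\end{lemma}
\begin{proof}
The $j$th cumulant of $\gamma A_f=\sum\gamma_i(f_i-\langle f\rangle)$ is
$(j-1)!\,\kappa\,\langle(f-\langle f\rangle)^j\rangle$. By independence,
$\E(\gamma A_f)^r=\kappa(\kappa+1)\cdots(\kappa+r-1)\,\E A_f^r$. The cases $r=1,2$ and polarization
give the mean and the covariance. As the first cumulant vanishes, $\E(\gamma A_f)^r$ is a sum of
products of at most $r/2$ cumulants. It is therefore at most a constant times $\kappa^{r/2}$, and
taking $r$ even gives the bound.
\end{proof}

\subsection{A recursion for characteristic polynomials}

From now on we set $x^n_0=0$, and $x^n_i=1$ for $n<i\le M$. Thus $x^0_1=\dots=x^0_M=1$.

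\begin{proposition}\label{prop_recursion}
Let $w^n=(w^n_0,\dots,w^n_M)$, $n\ge0$, be independent Dirichlet vectors with parameters
$(\theta(\alpha+n),\theta,\dots,\theta)$. The $\beta$--Jacobi corners process can be realized so
that $x^n$ is a function of $w^0,\dots,w^{n-1}$ and
\begin{equation}\label{eq_recursion}
 \prod_{i=1}^M\frac{1-yx^{n+1}_i}{1-yx^n_i}=W_n(y),\qquad\text{where}\quad
 W_n(y)=\sum_{i=0}^M\frac{w^n_i}{1-yx^n_i}.
\end{equation}
\end{proposition}
\begin{proof}
Define level $n+1$ as the set of zeros $z$ of $\sum_{i=0}^M w^n_i/(x-x^n_i)$. If $n<M$, the poles
at $1$ merge into a single pole with parameter $\theta(M-n)$. Formula \eqref{eq_fractions} at
$x=1/y$ gives \eqref{eq_recursion}. By Lemma \ref{lem_DA}, the conditional density of $z$ given the
previous levels is a constant times
$$
 \Delta(z)\,\Delta(x^n)^{1-2\theta}\prod_{i,j}|x^n_i-z_j|^{\theta-1}
 \prod_j z_j^{\theta(\alpha+n)-1}\prod_i(x^n_i)^{1-\theta(\alpha+n+1)},
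$$
with the extra factor $\prod_j(1-z_j)^{\theta(M-n)-1}\prod_i(1-x^n_i)^{1-\theta(M-n+1)}$ when
$n<M$. Here only the original particles $x^n_i$, $1\le i\le\min(n,M)$, enter. This is exactly the
ratio of the expressions \eqref{eq_density} for $N=n+1$ and $N=n$, the latter being $1$ for $n=0$.
\end{proof}

Let $\E_n$ be the conditional expectation given $w^0,\dots,w^{n-1}$. Introduce the power series
$$
 U_n(y)=\sum_{i=1}^M\ln(1-yx^n_i),\qquad h_n=\E_nW_n,\qquad \xi_n=W_n-h_n .
$$
The coefficients of $h_n$ lie in $[0,1]$, its constant term is $1$, and $\xi_n$ has no constant
term. Proposition \ref{prop_recursion} and Lemma \ref{lem_moments} give
\begin{equation}\label{eq_U}
 U_{n+1}-U_n=\ln(h_n+\xi_n),\qquad h_n(y)=1-\frac{yU_n'(y)}{\alpha+M+n},
\end{equation}
\begin{equation}\label{eq_xi}
 \E_n[\xi_n(y_1)\xi_n(y_2)]=\frac1{\theta(\alpha+M+n)+1}
 \left(\frac{y_1h_n(y_1)-y_2h_n(y_2)}{y_1-y_2}-h_n(y_1)h_n(y_2)\right).
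\end{equation}
For \eqref{eq_xi} we used the identity
$\frac{y_1-y_2}{(1-y_1x)(1-y_2x)}=\frac{y_1}{1-y_1x}-\frac{y_2}{1-y_2x}$.

\subsection{Asymptotic notation and martingales}

Fix $\tau_*>0$; all levels $n,N$ below are at most $\tau_*L$. For a formal power series $A_n$ with
random coefficients, in one or two variables, we write $A_n=O(\eps)$ if \emph{each fixed coefficient
of $A_n$ has $L^r$ norm at most $C\eps$, for each $r<\infty$.} The constant may depend on the
coefficient and on $r$, but is uniform in $n$ and in large $L$. For instance, Lemma
\ref{lem_moments} says that
\begin{equation}\label{eq_xi_size}
 \xi_n=O(L^{-1/2}).
\end{equation}

Each coefficient of a product, a derivative or a composition is a polynomial in finitely many
coefficients of the series involved, provided that the inner series of a composition has no
constant term. By H\"older's inequality the usual rules for $O(\cdot)$ and Taylor expansions
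therefore apply. In particular, $O(\eps)O(\delta)=O(\eps\delta)$, and
$\ln(1+A)=A-A^2/2+O(\eps^3)$ if $A=O(\eps)$ has no constant term and $\eps\le1$.

We use two standard facts about real martingale differences $d_n$, i.e.\ functions of
$w^0,\dots,w^n$ with $\E_nd_n=0$. They are allowed to depend on $L$.
\begin{enumerate}
\item[(M1)] \emph{Burkholder's inequality} \cite[Theorem 2.10]{HH}, combined with Minkowski's:
$\|\sum d_n\|_r^2\le C_r\sum\|d_n\|_r^2$ for $r\ge2$. Thus $d_n=O(\eps)$ implies
$\sum_{n<N}d_n=O(\eps L^{1/2})$.
\item[(M2)] \emph{Martingale central limit theorem} \cite[Theorem 35.12]{Bi}: if $\sum\E_nd_n^2$
converges in $L^1$ to a constant $\sigma^2\ge0$ and $\sum\E d_n^4\to0$, then $\sum d_n$ converges in
distribution to $\mathcal N(0,\sigma^2)$. (For $\sigma=0$ this is Chebyshev's inequality.)
\end{enumerate}

\section{Martingale approximation}\label{sec_mart}

In this section $a=\alpha/L$ and $m=M/L$. For $0\le\tau\le\tau_*$ put $T=a+m+\tau$ and
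\begin{equation}\label{eq_Yv}
 Y_\tau(s)=\frac{s(s+T)}{(s+m)(s+a+m)},\qquad v_\tau(s)=\frac{\rho s}{s+T},\qquad
 \rho=\sqrt{\frac{\tau(\tau+a)}{m(m+a)}},
\end{equation}
\begin{equation}\label{eq_K}
 K_\tau(s_1,s_2)=-\theta^{-1}\ln\bigl(1-v_\tau(s_1)v_\tau(s_2)\bigr).
\end{equation}
The Taylor coefficients of $Y_\tau$ and $K_\tau$ are smooth functions of $(\tau,a,m)$ on
$\{\tau\ge0,\,a\ge0,\,m>0\}$. By \eqref{eq_regime} our parameters stay in a compact subset of this
set. We also record the partial fraction expansion
\begin{equation}\label{eq_X}
 X_\tau(s):=\frac1{Y_\tau(s)}=1+\frac{m(m+a)}{T}\left(\frac1s-\frac{\rho^2}{s+T}\right).
\end{equation}

\begin{theorem}\label{thm_mart}
There are power series $\eta_n(s)=O(L^{-1/2})$, whose coefficients are martingale differences, such
that
\begin{align}
 \E_n[\eta_n(s_1)\eta_n(s_2)]&=L^{-1}\,\partial_\tau K_\tau(s_1,s_2)\big|_{\tau=n/L}+O(L^{-2}),
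 \label{eq_bracket}\\
 (U_N-\E U_N)\bigl(Y_{N/L}(s)\bigr)&=\sum_{n<N}\eta_n(s)+O(L^{-1/2}).\label{eq_approx}
\end{align}
\end{theorem}

The proof has four steps. Step 1 solves the noiseless version of \eqref{eq_U}, and Step 2 shows
that $U_n$ stays within $O(1)$ of the solution. Steps 3 and 4 establish \eqref{eq_bracket} and
\eqref{eq_approx}. Whenever $n$ and $\tau$ occur together, $\tau=n/L$, so that $\alpha+M+n=LT$.

\subsection{Step 1: The deterministic evolution}\label{sec_step1}

The series $Y_\tau(s)$ has no constant term and a nonzero linear term, so it has a compositional
inverse $S_\tau(y)$. Define $\bar h_\tau$ and $\bar U_\tau$ by
$$
 \bar h_\tau=1+S_\tau/T,\qquad -y\bar U_\tau'(y)=S_\tau(y),\qquad \bar U_\tau(0)=0 .
$$
Their coefficients are again smooth in $(\tau,a,m)$. By construction,
\begin{equation}\label{eq_char}
 T\,\bar h_\tau(Y_\tau(s))=T+s,\qquad \partial_\tau Y_\tau(s)=\frac{Y_\tau(s)}{T+s}.
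\end{equation}

\begin{lemma}\label{lem_det}
We have $\bar U_0=m\ln(1-y)$ and $\partial_\tau\bar U_\tau=\ln\bar h_\tau$.
\end{lemma}
\begin{proof}
From $Y_0=s/(s+m)$ we get $S_0=my/(1-y)$, which is the first claim. Differentiating
$S_\tau(Y_\tau(s))=s$ in $\tau$ gives $\partial_\tau S_\tau=-yS_\tau'/(T+S_\tau)$. This says that
$\partial_\tau\bar U_\tau$ and $\ln\bar h_\tau$ have the same $y$--derivative. Both vanish at $y=0$.
\end{proof}

Put $\Phi_n=U_n-L\bar U_{n/L}$. By \eqref{eq_U} and Lemma \ref{lem_det}, $\Phi_0=0$ and
\begin{equation}\label{eq_Phi}
 \Phi_{n+1}-\Phi_n=\ln(h_n+\xi_n)-\ln\bar h_\tau+c_n,\qquad
 h_n=\bar h_\tau-\frac{y\Phi_n'}{LT},
\end{equation}
where $c_n=\ln\bar h_\tau-L(\bar U_{\tau+1/L}-\bar U_\tau)=O(L^{-1})$ is deterministic.

\subsection{Step 2: An a priori bound}

\begin{lemma}\label{lem_apriori}
We have $\Phi_n=O(1)$. Hence $h_n=\bar h_\tau+O(L^{-1})$ and $U_n-\E U_n=O(1)$.
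\end{lemma}
\begin{proof}
By \eqref{eq_xi_size}, $\ln(h_n+\xi_n)=\ln h_n+\xi_n/h_n+O(L^{-1})$. The coefficients of
$\xi_n/h_n=O(L^{-1/2})$ are martingale differences. Summing \eqref{eq_Phi} and using (M1), we get
$$
 \Phi_N=\sum_{n<N}\bigl(\ln h_n-\ln\bar h_{n/L}\bigr)+O(1).
$$
Fix $k$ and $r$, and let $\phi_n$ be the largest $L^r$ norm among the coefficients of
$y,\dots,y^k$ in $\Phi_n$. The coefficients of $\ln h$ up to order $k$ are polynomials in those of
$h$, hence Lipschitz on bounded sets. The coefficients of $h_n$ and $\bar h_\tau$ are bounded by
deterministic constants. The second formula in \eqref{eq_Phi} now gives
$\phi_N\le C+CL^{-1}\sum_{n<N}\phi_n$. By induction, $\phi_N\le C(1+C/L)^N\le Ce^{C\tau_*}$.
\end{proof}

\subsection{Step 3: The covariance of the noise}

Define
$$
 \eta_n(s)=\frac{\xi_n(Y_\tau(s))}{\bar h_\tau(Y_\tau(s))}.
$$
Then $\E_n\eta_n=0$ and $\eta_n=O(L^{-1/2})$. For $j=1,2$ write $X_j=X_\tau(s_j)$ and
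$b_j=\bar h_\tau(Y_\tau(s_j))=1+s_j/T$. By Lemma \ref{lem_apriori}, we may replace $h_n$ by
$\bar h_\tau$ in \eqref{eq_xi}, and the prefactor by $(\theta LT)^{-1}$, with error $O(L^{-2})$.
Substituting $y_j=1/X_j$, we obtain
$$
 \E_n[\eta_n(s_1)\eta_n(s_2)]
 =\frac1{\theta LT}\left(\frac{X_1/b_1-X_2/b_2}{X_1-X_2}-1\right)+O(L^{-2}).
$$
By \eqref{eq_char}, $X_j/b_j=-T\partial_\tau X_j$. So the main term, which is a rational function of
$s_1,s_2$, equals
$$
 -\frac1{\theta L}\,\partial_\tau\ln\bigl(T(X_1-X_2)\bigr).
$$
On the other hand, \eqref{eq_X} gives
$$
 T(X_1-X_2)=m(m+a)\left(\frac1{s_1}-\frac1{s_2}\right)\bigl(1-v_\tau(s_1)v_\tau(s_2)\bigr).
$$
Only the last factor depends on $\tau$, and \eqref{eq_bracket} follows.

\subsection{Step 4: Cancellation of the drift}

Since $\Phi_n=O(1)$ and $\xi_n=O(L^{-1/2})$, expanding the logarithm in \eqref{eq_Phi} gives
\begin{equation}\label{eq_second}
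 \Phi_{n+1}-\Phi_n=\frac{\xi_n}{\bar h_\tau}-\frac{\xi_n^2}{2\bar h_\tau^2}
 -\frac{y\Phi_n'}{LT\bar h_\tau}+c_n+O(L^{-3/2}).
\end{equation}
In particular, $\Phi_{n+1}'=\Phi_n'+O(L^{-1/2})$. Put $Z_n(s)=\Phi_n(Y_{n/L}(s))$ and abbreviate
$Y=Y_\tau(s)$. As $Y_{\tau+1/L}=Y+\frac{Y}{L(T+s)}$, Taylor's formula yields
$$
 Z_{n+1}=\Phi_{n+1}(Y)+\frac{Y\Phi_n'(Y)}{L(T+s)}+O(L^{-3/2}).
$$
Now substitute $y=Y$ in \eqref{eq_second}. Because $T\bar h_\tau(Y)=T+s$, the terms with $\Phi_n'$
cancel:
\begin{equation}\label{eq_Z}
 Z_{n+1}-Z_n=\eta_n-\tfrac12\eta_n^2+c_n(Y)+O(L^{-3/2}).
\end{equation}
By (M1), $\sum_{n<N}(\eta_n^2-\E_n\eta_n^2)=O(L^{-1/2})$. By \eqref{eq_bracket}, $\E_n\eta_n^2$ is
deterministic up to $O(L^{-2})$. Summing \eqref{eq_Z}, we conclude that $Z_N-\sum_{n<N}\eta_n$ is
deterministic up to $O(L^{-1/2})$. Subtracting the expectation gives \eqref{eq_approx} and completes
the proof of Theorem \ref{thm_mart}. \qed

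\section{Central Limit Theorem}\label{sec_CLT}

In this section $Y_\tau$, $X_\tau$, $v_\tau$ and $K_\tau$ are given by \eqref{eq_Yv}--\eqref{eq_X}
with the limiting values $a=\hat\alpha$ and $m=\hat M$, and we write $\tau$ for $\hat N$.

\subsection{Gaussian asymptotics}

Define real polynomials $P_{\tau,k}$ by
\begin{equation}\label{eq_basis}
 \frac1{X_\tau(s)-x}=\sum_{j\ge0}x^jY_\tau(s)^{j+1}=\sum_{k\ge1}P_{\tau,k}(x)\,s^k .
\end{equation}
The degree of $P_{\tau,k}$ is exactly $k-1$, so for each $\tau$ they form a basis of $\mathbb C[x]$.

\begin{theorem}\label{thm_CLT}
The random variables
$$
 \zeta_{\tau,k}=\int_0^1P_{\tau,k}(x)\bigl(\mathcal H(x,L\tau)-\E\mathcal H(x,L\tau)\bigr)dx,
 \qquad\tau>0,\ k\ge1,
$$
converge, in finite--dimensional distributions and in moments, to a centered Gaussian family. The
limiting covariance of $\zeta_{\tau_1,k_1}$ and $\zeta_{\tau_2,k_2}$ is the coefficient of
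$s_1^{k_1}s_2^{k_2}$ in $K_{\min(\tau_1,\tau_2)}(s_1,s_2)$.
\end{theorem}
\begin{proof}
Let $N=\lfloor L\tau\rfloor$. Summing $\ln(1-yx^N_i)=\ln(1-y)+\int_{x^N_i}^1\frac{y\,dx}{1-xy}$
over $i$, we find
$$
 \sum_{k\ge1}\zeta_{\tau,k}\,s^k=(U_N-\E U_N)(Y_\tau(s)).
$$
This differs from the left side of \eqref{eq_approx} only in that the parameters
$(N/L,\alpha/L,M/L)$ of $Y$ are replaced by their limits. Since $U_N-\E U_N=O(1)$, each
$\zeta_{\tau,k}$ is bounded in every $L^r$, and its difference from the coefficient of $s^k$ in
$\sum_{n<N}\eta_n$ tends to $0$ in every $L^r$.

Take a real linear combination of finitely many such coefficients, with various $\tau$ and $k$. It
is a sum of $O(L)$ martingale differences $d_n=O(L^{-1/2})$, so $\sum\E d_n^4\to0$. Since $K_0=0$,
summing \eqref{eq_bracket} gives
$$
 \sum_{n<\lfloor L\tau\rfloor}\E_n[\eta_n(s_1)\eta_n(s_2)]\longrightarrow
 \int_0^\tau\partial_tK_t(s_1,s_2)\,dt=K_\tau(s_1,s_2),
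$$
coefficientwise in $L^1$. Hence $\sum\E_nd_n^2$ converges in $L^1$ to the variance prescribed by the
theorem. Now (M2) and the Cram\'er--Wold device give convergence in distribution, and the $L^r$
bounds give convergence of moments.
\end{proof}

\subsection{Preliminaries on the Gaussian Free Field}\label{sec_GFF}

The field $\mathcal F$ is the centered generalized Gaussian field on $\mathbb H$ with covariance
kernel
$$
 G(z,w)=-\frac1{2\pi}\ln\left|\frac{z-w}{z-\overline w}\right|,
$$
see \cite{S}. For us this means that the pairings $\int R(x)\mathcal F(\Omega(x,\tau))dx$ are linear
in $R$ and jointly centered Gaussian, with covariances
\begin{equation}\label{eq_GFF}
 \iint G\bigl(\Omega(x_1,\tau_1),\Omega(x_2,\tau_2)\bigr)R_1(x_1)R_2(x_2)\,dx_1dx_2 ,
\end{equation}
where $x_j$ runs over the section of $D$ at height $\tau_j$. The kernel $G$ is invariant under the
M\"obius automorphisms of $\mathbb H$.

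For $-1<v<1$ consider the signed measure on $(0,\pi)$ given by
$$
 \mu_v(d\varphi)=\frac{2v\sin\varphi\,d\varphi}{1-2v\cos\varphi+v^2}
 =2\sum_{k\ge1}v^k\sin(k\varphi)\,d\varphi .
$$

\begin{lemma}\label{lem_Fourier}
Let $w\in\mathbb H$ with $|w|\le1$. Let $g$ be holomorphic near the closed unit disc, with real
Taylor coefficients and $g(0)=0$. Then
$$
 \int_0^\pi G(e^{\i\varphi},w)\,\mu_v(d\varphi)=-\Im\ln(1-vw),\qquad
 \int_0^\pi\Im g(e^{\i\varphi})\,\mu_v(d\varphi)=\pi g(v).
$$
\end{lemma}
\begin{proof}
We have $\int_0^\pi\sin(k\varphi)\,\mu_v(d\varphi)=\pi v^k$. This gives the second formula. It also
gives the first, because in $L^2(0,\pi)$
\[
 G(e^{\i\varphi},w)=\frac1{2\pi}\ln\left|\frac{1-we^{\i\varphi}}{1-we^{-\i\varphi}}\right|
 =\frac1\pi\sum_{k\ge1}\frac{\Im (w^k)}{k}\sin(k\varphi).\qedhere
\]
\end{proof}

\subsection{Identification of the limit}

For $\tau>0$ the map $v_\tau$ is a M\"obius automorphism of $\mathbb H$. It turns the sections of
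$D$ into unit half--circles, as follows.

\begin{lemma}\label{lem_geometry}
Let $C_1,C_2$ be as in Definition \ref{def_Omega} with $\hat N=\tau$.
\begin{enumerate}
\item[(i)] $X_\tau=C_1+\sqrt{C_2}\,(v_\tau+1/v_\tau)$.
\item[(ii)] If $x=C_1+2\sqrt{C_2}\cos\varphi$ with $0<\varphi<\pi$, then
$v_\tau\bigl(\Omega(x,\tau)-a-m\bigr)=e^{\i\varphi}$.
\item[(iii)] The closed discs $\{s:|v_\tau(s)|\le1\}$ of the Riemann sphere shrink as $\tau$ grows.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), substitute $T/s=\rho/v_\tau-1$ and $T/(s+T)=1-v_\tau/\rho$ into \eqref{eq_X}, and note
that $\sqrt{C_2}=m(m+a)\rho/T^2$ and $C_1=1-m(m+a)(1+\rho^2)/T^2$.

Next put $u=s+a+m$. Then $X_\tau(s)=\frac{u}{u+\tau}\cdot\frac{u-a}{u-a-m}$, and expanding the
squares gives
$$
 |s+T|^2-\rho^2|s|^2=\frac{\tau T}{m(m+a)}
 \Bigl[(m+a)(2\Re u-a)-\Bigl(1-\frac m\tau\Bigr)|u|^2\Bigr].
$$
Thus $|v_\tau(s)|\le1$ exactly when the bracket is nonnegative. The bracket is nonincreasing in
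$\tau$, which proves (iii). Its zero set, where $|v_\tau|=1$, is the circle (or line) of Definition
\ref{def_Omega}. Together with (i) this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By linearity and Theorem \ref{thm_CLT}, it remains to match the covariances on the bases
$P_{\tau,k}$. Let $\tau_1\le\tau_2$. Denote by $I(s_1,s_2)$ the integral \eqref{eq_GFF} with
$R_j(x)=1/(X_{\tau_j}(s_j)-x)$. It is analytic near the origin, and by \eqref{eq_basis} its Taylor
coefficients are the GFF covariances in question. So we must show that
$I(s_1,s_2)=\theta\pi K_{\tau_1}(s_1,s_2)$ for small real $s_1,s_2$.

Put $v_j=v_{\tau_j}(s_j)$ and $\psi=v_{\tau_1}\circ v_{\tau_2}^{-1}$. The M\"obius automorphism
$\psi$ of $\mathbb H$ fixes $0$, and by Lemma \ref{lem_geometry}(iii) it maps the closed unit disc
into itself. Pass from $x_j$ to the angles $\varphi_j$ of Lemma \ref{lem_geometry}(ii). By part (i)
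of that lemma, $R_j(x_j)dx_j$ becomes $\mu_{v_j}(d\varphi_j)$. By part (ii) and the invariance of
$G$, the kernel becomes $G(e^{\i\varphi_1},\psi(e^{\i\varphi_2}))$. The two formulas of Lemma
\ref{lem_Fourier}, the second with $g=-\ln(1-v_1\psi)$, now give
\begin{multline*}
 I(s_1,s_2)=-\int_0^\pi\Im\ln\bigl(1-v_1\psi(e^{\i\varphi_2})\bigr)\,\mu_{v_2}(d\varphi_2)
 =-\pi\ln\bigl(1-v_1\psi(v_2)\bigr)\\
 =-\pi\ln\bigl(1-v_{\tau_1}(s_1)v_{\tau_1}(s_2)\bigr)=\theta\pi K_{\tau_1}(s_1,s_2),
\end{multline*}
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.~Ahn, Fluctuations of $\beta$--Jacobi product processes, arXiv:1910.00743.

\bibitem{An} G.~W.~Anderson, A short proof of Selberg's generalized beta formula, Forum Math.\ 3
(1991), 415--417.

\bibitem{BX} Z.~Bao, R.~Xu, Secular dynamics and the LFL for $\beta$ corner process,
arXiv:2611.15096.

\bibitem{Be} M.~Bender, Global fluctuations in general $\beta$ Dyson's Brownian motion, Stochastic
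Process.\ Appl.\ 118 (2008), 1022--1042.

\bibitem{Bi} P.~Billingsley, Probability and Measure, 3rd ed., Wiley, 1995.

\bibitem{BG} A.~Borodin, V.~Gorin, General $\beta$--Jacobi corners process and the Gaussian Free
Field, Comm.\ Pure Appl.\ Math.\ 68 (2015), 1774--1844. arXiv:1305.3627.

\bibitem{DK} E.~Dimitrov, A.~Knizel, Multi-level loop equations for $\beta$--corners processes,
arXiv:2108.07710.

\bibitem{D} A.~L.~Dixon, Generalizations of Legendre's formula $KE'-(K-E)K'=\frac12\pi$, Proc.\
London Math.\ Soc.\ 3 (1905), 206--224.

\bibitem{DP} I.~Dumitriu, E.~Paquette, Global fluctuations for linear statistics of
$\beta$--Jacobi ensembles, Random Matrices Theory Appl.\ 1 (2012), 1250013.

\bibitem{FR} P.~J.~Forrester, E.~M.~Rains, Interpretations of some parameter dependent
generalizations of classical matrix ensembles, Probab.\ Theory Related Fields 131 (2005), 1--61.
arXiv:math-ph/0211042.

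\bibitem{GH} V.~Gorin, J.~Huang, Dynamical loop equation, arXiv:2205.15785.

\bibitem{GZ} V.~Gorin, L.~Zhang, Interlacing adjacent levels of $\beta$--Jacobi corners processes,
Probab.\ Theory Related Fields 172 (2018), 915--981. arXiv:1612.02321.

\bibitem{HH} P.~Hall, C.~C.~Heyde, Martingale Limit Theory and Its Application, Academic Press,
1980.

\bibitem{H} J.~Huang, Height fluctuations of random lozenge tilings through nonintersecting random
walks, preprint, 2020.

\bibitem{I} S.~Israelsson, Asymptotic fluctuations of a particle system with singular interaction,
Stochastic Process.\ Appl.\ 93 (2001), 25--56.

\bibitem{J} K.~Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math.\
J.\ 91 (1998), 151--204.

\bibitem{NV} J.~Najnudel, B.~Vir\'ag, The bead process for beta ensembles, Probab.\ Theory Related
Fields 179 (2021), 589--647.

\bibitem{S} S.~Sheffield, Gaussian free fields for mathematicians, Probab.\ Theory Related Fields
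139 (2007), 521--541.

\bibitem{T} K.~D.~Trinh, Global spectrum fluctuations for Gaussian beta ensembles: a martingale
approach, arXiv:1710.03921.

\bibitem{V} D.~Voiculescu, Multiplication of certain non-commuting random variables, J.\ Operator
Theory 18 (1987), 223--235.

\bibitem{X} J.~Xu, Central Limit Theorem for continuous $N$--particle systems in fixed- and
high-temperature: single level, arXiv:2610.27166.

\end{thebibliography}

\end{document}
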